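\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\csup}{c^{\sup}}
\newcommand{\eps}{\varepsilon}

\title{Sharp constants in Pach's selection theorem and a\\
Blaschke--Santal\'o inequality for spherical simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Pach's selection theorem, any $d+1$ finite sets in $\R^d$ have subsets of
relative size at least $c_d>0$ whose rainbow simplices all share a point. We
prove that $c_d$ cannot exceed $\rho_d$, the normalized solid angle of the
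regular $d$-simplex, and we show that this bound is sharp in two settings. In
the plane, the best constant is exactly $1/6$. For sets in $\R^N$, where the
common point is replaced by a transversal flat of codimension $d$, the best
constant lies between $(1-\eps)\rho_d$ and $\rho_d$ as soon as $N$ exceeds a
polynomial in $d$ and $1/\eps$.

For the upper bound we prove a conjecture of Akopyan and Karasev in all
dimensions: among spherical simplices whose polars have a given volume, the
regular one has the largest volume. All our bounds also hold for measures.
\end{abstract}

\section{Introduction}

This paper is about the best constant in a theorem of Pach~\cite{Pach}. Given
sets $S_1,\dots,S_{d+1}$ in a Euclidean space, an
\emph{$(S_1,\dots,S_{d+1})$-simplex}, or a \emph{rainbow simplex}, is the convex
hull of $d+1$ points, one from each set. Degenerate simplices are allowed.

\begin{theorem}[Pach]\label{t:pach}
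For every $d$ there is $c_d>0$ such that any $n$-element sets
$X_1,\dots,X_{d+1}\subset\R^d$ have subsets $Y_i\subseteq X_i$ with
$|Y_i|\ge c_dn$ for which all $(Y_1,\dots,Y_{d+1})$-simplices have a common
point.
\end{theorem}

The supremum $\csup_d$ of the admissible values of $c_d$ is \emph{Pach's
constant}. The best published bounds are
\[
2^{-O(d^2\log d)}\le \csup_d\le e^{-(1/2-o(1))d\ln d}.
\]
The lower bound is due to Fox, Pach and Suk~\cite{FPS}. The upper bound is due
to Karasev, Kyn\v{c}l, Pat\'ak, Pat\'akov\'a and Tancer~\cite{KKPPT}, who found
that the problem is tied to the solid angles of simplices. To our knowledge,
the value of $\csup_d$ was not known for any $d\ge2$.

The problem makes sense in every dimension $N\ge d$. We let $\csup_{d,N}$ be the
analogous constant for $d+1$ sets in $\R^N$, where we now ask for an
$(N-d)$-dimensional flat meeting all $(Y_1,\dots,Y_{d+1})$-simplices. Thus
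$\csup_{d,d}=\csup_d$. Let $\rho_d$ be the solid angle at a vertex of the
regular $d$-simplex, normalized so that the whole space has angle $1$. Then
$\rho_2=1/6$, and by a formula of Rogers~\cite{Rogers},
\[
\rho_d=\frac{\sqrt{d+1}}{\sqrt2\,e}\Bigl(\frac{e}{2\pi d}\Bigr)^{d/2}
\bigl(1+O(1/d)\bigr).
\]

\begin{theorem}\label{t:main}
Let $N\ge d\ge2$.
\begin{enumerate}
\item[(1)] We have $\csup_{d,N}\le\rho_d$. In particular, $\csup_d\le\rho_d$.
\item[(2)] We have $\csup_{2,N}=\rho_2$. In particular, Pach's constant in the
plane is $1/6$.
\item[(3)] If $0<\eps<1$ and $N\ge648\,(d+1)^6\eps^{-4}\ln^2(2d+2)$, then
$\csup_{d,N}\ge(1-\eps)\rho_d$. In particular,
$\lim_{N\to\infty}\csup_{d,N}=\rho_d$ for every $d$.
\end{enumerate}
\end{theorem}

Part (1) removes a factor $(\log d)^{\Theta(d)}$ from the bound
in~\cite{KKPPT}, and parts (2) and (3) show that nothing more can be removed in
the plane or in large ambient dimension. For $N=d\ge3$ we prove no new lower
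bound, and equality in part (1) remains open in that case.

The upper bound rests on an inequality for spherical simplices, which we state
for the corresponding cones. A cone in $\R^d$ is \emph{simplicial} if it is
generated by $d$ linearly independent vectors, and \emph{regular} if, moreover,
all pairs of generators make the same angle. The \emph{polar} of a cone $C$ is
$C^*=\{y: x\cdot y\le0\text{ for all }x\in C\}$. We write $\gamma$ for the
standard Gaussian measure, so that $\gamma(C)$ is the solid angle of $C$.

\begin{theorem}\label{t:santalo}
Let $C$ be a simplicial cone and $R$ a regular cone in $\R^d$, $d\ge2$. If
$\gamma(C)\ge\gamma(R)$ and $\gamma(C^*)\ge\gamma(R^*)$, then $C$ is congruent
to $R$.
\end{theorem}

In other words, when $\gamma(C^*)$ is prescribed, $\gamma(C)$ is maximal exactly
for the regular cone. This was conjectured by Akopyan and
Karasev~\cite[Conjecture~2.2]{AK}, who proved it for $d=3$ and, near the regular
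cones, for $d=4$. It is the counterpart for simplices of the spherical
Blaschke--Santal\'o inequality of Gao, Hug and Schneider~\cite{GHS}, whose
extremal cones are round. For Theorem~\ref{t:main}(1) we need a stronger
version, in which the Gaussian measure is not centered at the apex.

Section~\ref{s:angles} contains these results on solid angles.
Section~\ref{s:corner} describes the regions in which the sets $Y_i$ can lie.
The upper bound is proved in Section~\ref{s:upper} and the lower bounds in
Sections~\ref{s:lower} and~\ref{s:measure}.

\subsubsection*{Related selection theorems}

The first selection lemma of Boros and F\"uredi~\cite{BF} and
B\'ar\'any~\cite{Barany} asks only for a point in a positive fraction of the
simplices. Its constant was greatly improved by Gromov~\cite{Gromov}, and its
version for flats was studied by Bukh, Matou\v{s}ek and Nivasch~\cite{BMN}.

For three copies of one planar set, the constant $1/6$ follows from the
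six-partition theorem of Buck and Buck~\cite{BB}. The difficulty in
Theorem~\ref{t:main}(2) is that the three sets are unrelated.

The closest relative of Theorem~\ref{t:main}(3) is Klartag's theorem~\cite{Kla}
that a measure in high dimension has a nearly radial $d$-dimensional marginal.
We borrow its starting point, a random projection in radially isotropic
position. That theorem needs a dimension exponential in $d$. We get by with a
polynomial one by using dependent random choice~\cite{FS}.

\subsubsection*{Measure version}

We prove the bounds for arbitrary measures, and finite sets are a special case.

\begin{theorem}\label{t:measure}
Let $N\ge d\ge 2$ and let $\mu_1,\dots,\mu_{d+1}$ be Borel probability measures
on $\R^N$. Suppose that either $d=2$ and $c=1/6$, or $N$ and $\eps$ are as in
Theorem~\ref{t:main}(3) and $c=(1-\eps)\rho_d$. Then there are closed sets $Z_i$
with $\mu_i(Z_i)\ge c$ and an $(N-d)$-flat meeting all
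$(Z_1,\dots,Z_{d+1})$-simplices.

If all $\mu_i$ are standard Gaussian, then this conclusion fails for every
$c>\rho_d$ and all $N\ge d$.
\end{theorem}

\section{Solid angles of simplices}\label{s:angles}

Let $\gamma_a$ be the Gaussian measure with center $a$ and identity covariance,
and let $\varphi$ be the standard normal density on $\R$. We use two theorems of
Pr\'ekopa~\cite{Prekopa}. First, marginals of log-concave functions are
log-concave. Second,
$\gamma_a(\kappa A+(1-\kappa)B)\ge\gamma_a(A)^\kappa\gamma_a(B)^{1-\kappa}$ for
convex sets $A,B$ and $0<\kappa<1$.

The \emph{vertex cone} of a polytope $P$ at a vertex $v$ is the cone with apex
$0$ generated by $P-v$. A vector $y$ lies in its polar if and only if
$x\mapsto x\cdot y$ attains its maximum over $P$ at $v$. Hence
\begin{equation}\label{e:fan}
\text{the polars of the vertex cones cover $\R^d$ and overlap only in null sets.}
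\end{equation}
The goal of this section is to prove Theorem~\ref{t:santalo} and the following
statement.

\begin{theorem}\label{t:shifted}
Let $C_1,\dots,C_{d+1}$ be the vertex cones of a $d$-simplex, $d\ge2$, and let
$a\in\R^d$. Then $\gamma_a(C_i)\le\rho_d$ for some $i$.
\end{theorem}

We first record a consequence of Theorem~\ref{t:santalo}. The reduction is
from~\cite{KKPPT,AK}.

\begin{corollary}\label{c:simple}
Let $P$ be a simple $d$-polytope with $m$ vertices, and let $R$ be the regular
cone with $\gamma(R^*)=1/m$. Then either $P$ has a solid angle smaller than
$\gamma(R)$, or all vertex cones of $P$ are congruent to $R$.
\end{corollary}

\begin{proof}
Suppose that $\gamma(C)\ge\gamma(R)$ for every vertex cone $C$. By
Theorem~\ref{t:santalo}, $\gamma(C^*)\le1/m$, with equality only if $C$ is
congruent to $R$. By~\eqref{e:fan}, the $m$ numbers $\gamma(C^*)$ sum to $1$.
\end{proof}

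Thus the regular simplex, the cube, the dodecahedron and the $120$-cell maximize
the minimum solid angle among simple polytopes with the same dimension and
number of vertices. The case of the simplex is Question~7 of~\cite{KKPPT}.

\subsubsection*{Steiner symmetrization of simplicial cones}

The next lemma adapts the symmetrization proof of the Blaschke--Santal\'o
inequality of Meyer and Pajor~\cite{MP}, in the form given by Meyer and
Reisner~\cite{MR}. Its last step is a lemma of Ball~\cite{Ball}, whose proof we
include. Symmetrization in hyperplanes that halve the polar was also used
recently for the Gaussian volume product of convex bodies~\cite{AFW}. The point
here is that such a hyperplane can be found among those that keep a cone
simplicial.

\begin{lemma}\label{l:steiner}
Let $C$ be the simplicial cone generated by $w_1,\dots,w_d$, and let
$a,b\in\R^d$. There are a linear hyperplane $H$ and a simplicial cone $D$ such
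that
\[
\gamma_{a'}(D)\ge\gamma_a(C)\qquad\text{and}\qquad
\gamma_{b'}(D^*)\ge\gamma_b(C^*),
\]
where $a',b'$ are the orthogonal projections of $a,b$ to $H$. If the first
inequality is an equality, then the reflection in $H$ swaps the rays of $w_1$
and $w_2$ and fixes $w_3,\dots,w_d$ and $a$.
\end{lemma}

\begin{proof}
Let $u=(1-\theta)w_1-\theta w_2$. The cone $C^*$ lies in $\{y:u\cdot y\le0\}$
for $\theta=0$, and in the opposite halfspace for $\theta=1$. So for some
$\theta\in(0,1)$ the hyperplane $H=u^\perp$ cuts $C^*$ into two parts of equal
$\gamma_b$-measure $m>0$. We rescale $w_1,w_2$ so that $u=w_1-w_2$ is a unit
vector, and we write $(x,t)$ for $x+tu$, where $x\in H$. Let $w_k=(v_k,h_k)$,
$a=(a',a_0)$ and $b=(b',b_0)$. Then $v_1=v_2$, $h_1-h_2=1$, and $v_2,\dots,v_d$
is a basis of $H$.

Let $D$ be generated by $(v_2,\frac12)$, $(v_2,-\frac12)$ and $(v_k,0)$ for
$k\ge3$. Both $C$ and $D$ project onto the set of points
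$x=\sum_{k\ge2}s_kv_k$ with $s_k\ge0$. Their fibers over $x$ are intervals of
the same length $s_2$. The fiber of $D$ is centered at $0$, and that of $C$ at
$s_2/2+\sum_{k\ge2}s_kh_k$. An interval of given length has the largest Gaussian
measure exactly when it is centered at the mean. This gives the first
inequality. In the case of equality, $s_2/2+\sum_{k\ge2}s_kh_k=a_0$ for almost
all $s_k\ge0$. Then $a_0=0$, $h_2=-\frac12$ and $h_k=0$ for $k\ge3$, as claimed.

We turn to the polars. Let $(y,t),(z,-s)\in C^*$ with $s,t>0$, and put
\[
\kappa=\frac{s}{s+t},\qquad x=\kappa y+(1-\kappa)z,\qquad r=\frac{2st}{s+t}.
\]
For $k\ge3$, the inequalities $y\cdot v_k+th_k\le0$ and $z\cdot v_k-sh_k\le0$
give $x\cdot v_k\le0$. The inequalities $y\cdot v_2+th_1\le0$ and
$z\cdot v_2-sh_2\le0$ give $x\cdot v_2\le-r/2$. Hence $(x,r)\in D^*$. Moreover,
\[
r^2\le st\le st+b_0^2=\kappa(t-b_0)^2+(1-\kappa)(s+b_0)^2 .
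\]
Let $f(t)$ and $g(s)$ be the integrals of the density of $\gamma_b$ over the
sections of $C^*$ at heights $t$ and $-s$. Let $h(r)$ be the integral of the
density of $\gamma_{b'}$ over the section of $D^*$ at height $r$. The last two
observations and Pr\'ekopa's inequality in $H$ yield
\begin{equation}\label{e:ball}
h(r)\ge f(t)^\kappa g(s)^{1-\kappa}\qquad\text{for all }s,t>0 .
\end{equation}
On $(0,\infty)$, the functions $f$ and $g$ are positive and log-concave, hence
continuous, and both have integral $m$. For $\tau\in(0,m)$ define $t(\tau)$ and
$s(\tau)$ by $\int_0^tf=\int_0^sg=\tau$. By the weighted inequality of
arithmetic and geometric means and $\kappa^\kappa(1-\kappa)^{1-\kappa}\ge\frac12$,
\[
\frac{dr}{d\tau}=\kappa\,\frac{2\kappa}{f(t)}+(1-\kappa)\,\frac{2(1-\kappa)}{g(s)}
\ge\frac1{f(t)^\kappa g(s)^{1-\kappa}} .
\]
Together with~\eqref{e:ball}, this gives
$\int_0^\infty h\ge\int_0^mh(r)\frac{dr}{d\tau}\,d\tau\ge m$. Both $D^*$ and
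$\gamma_{b'}$ are symmetric in $H$, so
$\gamma_{b'}(D^*)\ge2m=\gamma_b(C^*)$.
\end{proof}

The \emph{axis} of a regular cone is the line spanned by the sum of its unit
generators.

\begin{proposition}\label{p:regular}
Let $C\subset\R^d$ be a simplicial cone, $a\in\R^d$ and $\lambda\in\R$. There
are a regular cone $R$ and a point $\bar a$ on its axis such that
$|\bar a|\le|a|$,
\[
\gamma_{\bar a}(R)\ge\gamma_a(C)\qquad\text{and}\qquad
\gamma_{\lambda\bar a}(R^*)\ge\gamma_{\lambda a}(C^*).
\]
If $C$ is not regular, then the first of the two displayed inequalities can be
made strict.
\end{proposition}

\begin{proof}
We maximize $\gamma_x(D)$ over all simplicial cones $D$ and points $x$ with
$|x|\le|a|$ and $\gamma_{\lambda x}(D^*)\ge\gamma_{\lambda a}(C^*)$.

To see that the maximum exists, take a maximizing sequence $(D_m,x_m)$ in which
$x_m$ converges and the unit generators $w_k^m$ converge to some $w_k$. By
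Fatou's lemma, the set $\{y:y\cdot w_k\le0\text{ for all }k\}$ has positive
measure. So there is a vector $y$ with $y\cdot w_k^m\le-1$ for all $k$ and all
large $m$. Every point $z=\sum s_kw_k^m$ of $D_m$ then satisfies
$\sum s_k\le|y||z|$. Hence the part of $D_m$ within distance $r$ of the origin
has volume at most $(r|y|)^d|\det(w_1^m,\dots,w_d^m)|$. If $w_1,\dots,w_d$ were
dependent, then $\gamma_{x_m}(D_m)$ would tend to $0$, which is impossible. So
they are independent, and the limit is a maximizer by continuity.

Let $(R,\bar a)$ be any maximizer, with unit generators $w_k$. We apply
Lemma~\ref{l:steiner} with the points $\bar a$ and $\lambda\bar a$ and with an
arbitrary pair $w_i,w_j$ in the role of $w_1,w_2$. The resulting cone and point
satisfy the constraints, so we are in the case of equality. Hence
$w_i\cdot w_k=w_j\cdot w_k$ for $k\ne i,j$, and
$w_i\cdot\bar a=w_j\cdot\bar a$. Thus $R$ is regular and $\bar a$ lies on its
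axis. In particular, if $C$ is not regular, then $(C,a)$ is not a maximizer.
\end{proof}

\subsubsection*{Regular cones}

Fix a regular simplex $S\subset\R^{d-1}$ centered at the origin. Its polar body
$S^\circ$ is another such simplex. Every regular cone is congruent to one of the
cones $R_\ell$, $\ell\in\R$, given by
\[
R_\ell=\{(x,t):t\ge0,\ x\in te^{-\ell}S\},\qquad
R_\ell^*=\{(y,-t):t\ge0,\ y\in te^{\ell}S^\circ\}.
\]
We choose the size of $S$ so that $R_0$ is a vertex cone of the regular
$d$-simplex. Then $\gamma(R_0)=\rho_d$, and $\gamma(R_0^*)=1/(d+1)$
by~\eqref{e:fan}.

\begin{proof}[Proof of Theorem~\ref{t:santalo}]
As $\ell$ grows, $\gamma(R_\ell)$ strictly decreases and $\gamma(R_\ell^*)$
strictly increases. This proves the theorem when $C$ is regular. If $C$ is not
regular, then Proposition~\ref{p:regular} with $a=0$ gives a regular cone $R'$
with $\gamma(R')>\gamma(R)$ and $\gamma(R'^*)\ge\gamma(R^*)$. This contradicts
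the same monotonicity.
\end{proof}

For Theorem~\ref{t:shifted} we also need to compare the effect of opening a cone
with the effect of moving the center. We use the following inequality of
Cordero-Erausquin, Fradelizi and Maurey~\cite{CFM}; see
also~\cite[Sections~2 and~3]{BC}. Let $\mu$ be the normalized restriction of
$\gamma$ to a convex body, and let $f$ be smooth with $\int\nabla f\,d\mu=0$.
Then
\begin{equation}\label{e:cfm}
\Var_\mu f\le\tfrac12\int|\nabla f|^2\,d\mu .
\end{equation}
The first paragraph of the next proof is the argument of~\cite{CFM}, with the
symmetries of the simplex in place of central symmetry.

\begin{lemma}\label{l:concave}
Let $e_d$ be the last coordinate vector. The functions
$\alpha(\ell,s)=\gamma_{se_d}(R_\ell)$ and
$\beta(\ell,s)=\gamma_{se_d}(R_\ell^*)$ are log-concave on $\R^2$.
\end{lemma}

\begin{proof}
Let $G(\sigma)=\ln\gamma(e^\sigma S)$. Up to an additive constant,
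$G(\sigma)=(d-1)\sigma+\ln\int_Se^{-e^{2\sigma}|x|^2/2}\,dx$. Therefore
$G''(\sigma)=\Var_\mu|x|^2-2\int|x|^2\,d\mu$, where $\mu$ is the normalized
restriction of $\gamma$ to $e^\sigma S$. By the symmetries of $S$ we have
$\int x\,d\mu=0$, so~\eqref{e:cfm} gives $G''\le0$.

Since $G$ is concave and increasing, the integrand in
\[
\alpha(\ell,s)=\int_0^\infty e^{G(\ln t-\ell)}\varphi(t-s)\,dt
\]
is log-concave in $(t,\ell,s)$. Hence $\alpha$ is log-concave. The same argument
with $S^\circ$ applies to
$\beta(\ell,s)=\int_0^\infty\gamma(te^\ell S^\circ)\varphi(t+s)\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shifted}]
The function $\alpha$ strictly decreases in $\ell$ and strictly increases in
$s$, and $\beta$ does the opposite. We take supporting planes of $\ln\alpha$ and
$\ln\beta$ at the origin. This gives positive numbers $A,A',B,B'$ such that, for
all $\ell$ and $s$,
\[
\ln\frac{\alpha(\ell,s)}{\rho_d}\le-A\ell+A's,\qquad
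\ln\bigl((d+1)\beta(\ell,s)\bigr)\le B\ell-B's .
\]
Put $q=B/A$ and $\lambda=qA'/B'$. We multiply the first inequality by $q$ and
add the second one at the point $(\ell,\lambda s)$. The right-hand sides cancel,
so $(d+1)\beta(\ell,\lambda s)\,\alpha(\ell,s)^q\le\rho_d^q$. By
Proposition~\ref{p:regular},
\[
(d+1)\,\gamma_{\lambda a}(C^*)\,\gamma_a(C)^q\le\rho_d^{\,q}
\]
for every simplicial cone $C$ and every $a$. By~\eqref{e:fan}, some $i$
satisfies $\gamma_{\lambda a}(C_i^*)\ge1/(d+1)$, and for this $i$ we get
$\gamma_a(C_i)\le\rho_d$.
\end{proof}

\section{Corner regions}\label{s:corner}

In~\cite{KKPPT}, the sets $Y_i$ are located in the corner regions of an
arrangement of $d+1$ hyperplanes. When the hyperplanes are translated to pass
through the common point $p$, these regions become $p+C_i$, where the $C_i$ are
the vertex cones of a simplex. The next lemma is a version of this description
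that needs neither finiteness nor general position.

\begin{lemma}\label{l:corner}
Let $Y_1,\dots,Y_{d+1}\subseteq\R^d$ and $p\in\R^d$.
\begin{enumerate}
\item[(i)] If $Y_i\subseteq p+C_i$ for all $i$, where $C_1,\dots,C_{d+1}$ are
the vertex cones of a $d$-simplex, then $p$ lies in all
$(Y_1,\dots,Y_{d+1})$-simplices.
\item[(ii)] Conversely, if $p$ lies in all $(Y_1,\dots,Y_{d+1})$-simplices and
no $Y_i$ is contained in a hyperplane, then such a $d$-simplex exists.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $p=0$.

(i) If a rainbow simplex missed $0$, then some vector would have positive inner
product with all its vertices. This vector would lie in no $C_i^*$,
contradicting~\eqref{e:fan}.

(ii) Let $K_i$ be the interior of $\conv Y_i$, which is nonempty. We observe
that
\begin{equation}\label{e:obs}
\text{there are no $u\ne0$ and $z_i\in K_i$ with $u\cdot z_i\ge0$ for all $i$.}
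\end{equation}
Otherwise $x\mapsto u\cdot x$ would take a positive value on each open set
$K_i$, and hence on each $Y_i$, so some rainbow simplex would miss $0$.

Fix $j$, and suppose that $0\in\conv\bigcup_{i\ne j}K_i$. Then there are $d$
linearly dependent points $z_i\in K_i$, $i\ne j$. Take $u\neq0$ orthogonal to
all of them and any $z_j\in K_j$. Either $u$ or $-u$ contradicts~\eqref{e:obs}.
So by separation there is $u_j$ such that $x\mapsto u_j\cdot x$ is positive on
$K_i$, and thus nonnegative on $Y_i$, for all $i\ne j$.

Now choose any $z_i\in K_i$. By~\eqref{e:obs}, the origin is interior to
$\conv\{z_1,\dots,z_{d+1}\}$. So the $z_i$ span $\R^d$, and
$\sum\lambda_iz_i=0$ for some $\lambda_i>0$. The matrix
$(\lambda_iz_i\cdot u_j)_{i,j}$ has positive off-diagonal entries and zero
column sums. By the Perron--Frobenius theorem, its kernel is spanned by a
positive vector. This kernel is the space of linear dependences among the $u_j$.
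Hence $\{x:u_j\cdot x\ge-1\text{ for all }j\}$ is a $d$-simplex. Its vertex
cones $C_i=\{x:u_j\cdot x\ge0\text{ for all }j\ne i\}$ contain the sets $Y_i$.
\end{proof}

\section{Upper bound}\label{s:upper}

The extremal sets are samples from the Gaussian measure. We start with the
measure itself.

\begin{proposition}\label{p:upper}
Let $Z_1,\dots,Z_{d+1}\subseteq\R^N$, none of them contained in a hyperplane.
Suppose that an $(N-d)$-flat $L$ meets all $(Z_1,\dots,Z_{d+1})$-simplices. Then
some $Z_i$ is contained in an intersection $K$ of $d$ closed halfspaces with
$\gamma(K)\le\rho_d$.
\end{proposition}

\begin{proof}
Let $P\colon\R^N\to\R^d$ be the orthogonal projection along $L$, and let $p$ be
the point $P(L)$. By Lemma~\ref{l:corner}(ii), $P(Z_i)\subseteq p+C_i$, where
the $C_i$ are the vertex cones of a simplex. The Gaussian measure of
$P^{-1}(p+C_i)$ is $\gamma_{-p}(C_i)$. By Theorem~\ref{t:shifted}, this is at
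most $\rho_d$ for some $i$.
\end{proof}

This proves the last assertion of Theorem~\ref{t:measure}.

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Fix $\eta>0$. The intersections of $d$ closed halfspaces in $\R^N$ form a family
of finite VC-dimension. By the uniform law of large numbers~\cite{VC}, for large
$n$ there are $n$-element Gaussian samples $X_1,\dots,X_{d+1}$ such that
$|X_i\cap K|\le(\gamma(K)+\eta)n$ for all $i$ and all $K$ in this family. The
family contains all hyperplanes, as $d\ge2$. So subsets $Y_i\subseteq X_i$ with
more than $(\rho_d+\eta)n$ points each are not contained in hyperplanes. By
Proposition~\ref{p:upper}, no $(N-d)$-flat meets all their rainbow simplices.
Thus $\csup_{d,N}\le\rho_d+\eta$.
\end{proof}

\section{Lower bounds}\label{s:lower}

In this section the measures $\mu_i$ on $\R^N$ are \emph{tame}, by which we mean
that they have bounded densities with compact support. Let $\widehat\mu_i$ be
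the image of $\mu_i$ under the map $x\mapsto(x,1)\in\R^{N+1}$. It suffices to
find a surjective linear map $F\colon\R^{N+1}\to\R^d$ and vertex cones $C_i$ of
a $d$-simplex such that
\begin{equation}\label{e:goal}
\widehat\mu_i(F^{-1}(C_i))\ge c>0\qquad\text{for all }i .
\end{equation}
Indeed, the closed sets $Z_i=\{x:F(x,1)\in C_i\}$ then satisfy
$\mu_i(Z_i)\ge c$. By Lemma~\ref{l:corner}(i), the set $L=\{x:F(x,1)=0\}$ meets
all their rainbow simplices. In particular, $L$ is nonempty, and so it is an
$(N-d)$-flat.

\subsection{The plane}

Three distinct lines through the origin cut the plane into six sectors, and any
three alternate sectors are the vertex cones of a triangle. We will construct six
candidate triples of sectors. Each of them gives exactly $1/6$ of the first two
measures to the first two sectors, and the third measure is handled by
averaging.

Call a probability measure on $\R^3$ \emph{proper} if it vanishes on planes
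through the origin and is positive on nonempty open cones. An orthonormal pair
$(p,e)$ in $\R^3$ determines the orthogonal projection to $p^\perp$, and polar
coordinates in $p^\perp$ with the angle measured from $e$ towards $p\times e$.
We write $[s,t]$ for the sector between the angles $s$ and $t$, and $\nu[s,t]$
for the $\nu$-measure of its preimage. The following lemma is the theorem of
B\'ar\'any and Matou\v{s}ek on $3$-fans~\cite{BM}. We include the short proof.

\begin{lemma}\label{l:fan}
For proper measures $\nu$ and $\nu'$ there are an orthonormal pair $(p,e)$ and
angles $0=t_0<t_1<t_2<t_3=2\pi$ with
$\nu[t_j,t_{j+1}]=\nu'[t_j,t_{j+1}]=1/3$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
For each $(p,e)$, the conditions on $\nu$ determine $t_1$ and $t_2$ uniquely and
continuously. With $\omega=e^{2\pi\mathrm{i}/3}$, put
$\Phi(p,e)=\sum_{j=0}^2\nu'[t_j,t_{j+1}]\,\omega^j$. We need a zero of $\Phi$,
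so suppose that there is none. Replacing $e$ by the direction with angle $t_1$
multiplies $\Phi$ by $\omega^{-1}$. Therefore, when $e$ makes a full turn around
a fixed $p$, the winding number of $\Phi$ is $-1$ modulo $3$. But the pairs
$(p,e)$ form the space $SO(3)$, whose fundamental group is finite. So this
winding number is $0$, a contradiction.
\end{proof}

\begin{proposition}\label{p:plane}
If $N=d=2$ and the measures $\mu_i$ are tame, then~\eqref{e:goal} can be
achieved for every $c<1/6$.
\end{proposition}

\begin{proof}
For $0<\eta<1/6$, the measures $\nu_i=(1-\eta)\widehat\mu_i+\eta\gamma$ on
$\R^3$ are proper. It is enough to find a projection and three alternate sectors
that have measure at least $1/6$ for $\nu_1,\nu_2,\nu_3$, respectively, since
then~\eqref{e:goal} holds with $c=1/6-\eta$.

We apply Lemma~\ref{l:fan} to $\nu_1$ and to the image of $\nu_2$ under
$z\mapsto-z$, and we put $t_{j+3}=t_j+2\pi$. Then
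\[
\nu_1[t_j,t_{j+1}]=\nu_2[t_j+\pi,t_{j+1}+\pi]=\tfrac13\qquad\text{for all }j.
\]
Define $a_j,b_j\in(t_j,t_{j+1})$ by
$\nu_1[t_j,a_j]=\nu_2[t_j+\pi,b_j+\pi]=1/6$. For $j=1,2,3$ consider the two
triples
\begin{align*}
&[a_{j-1},t_j], &&[t_j+\pi,b_j+\pi], &&[b_j,a_{j-1}+\pi];\\
&[t_j,a_j], &&[b_{j-1}+\pi,t_j+\pi], &&[a_j+\pi,b_{j-1}+2\pi].
\end{align*}
In each triple, the first sector has $\nu_1$-measure $1/6$ and the second has
$\nu_2$-measure $1/6$. The endpoints of the third interval may be in the wrong
order. If they are in increasing order, then
\[
a_{j-1}<t_j<b_j<a_{j-1}+\pi\qquad\text{or}\qquad
t_j<a_j<b_{j-1}+\pi<t_j+\pi,
\]
respectively, and the triple consists of alternate sectors of three distinct
lines.

Let $G\colon\R\to\R$ be the angular distribution function of $\nu_3$. It is
increasing and satisfies $G(t+2\pi)=G(t)+1$. The increments of $G$ over the six
third intervals telescope:
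\[
\sum_{j=1}^3\bigl(G(a_{j-1}+\pi)-G(b_j)\bigr)+
\sum_{j=1}^3\bigl(G(b_{j-1}+2\pi)-G(a_j+\pi)\bigr)=-1-1+3=1 .
\]
So one of the increments is at least $1/6$. Its endpoints are then in increasing
order, and the corresponding triple is the required one.
\end{proof}

\subsection{Flats in high dimension}

We now write $r=d+1$ and $M=N+1$, and we let $C_1,\dots,C_r$ be the vertex cones
of a regular $d$-simplex. For a Gaussian random matrix $F$, the expectation of
$\widehat\mu_i(F^{-1}(C_i))$ is exactly $\rho_d$. The task is to bring all $r$
values near their expectations at once. We first put the measures in radially
isotropic position, a standard tool (see~\cite{Forster,Kla}).

\begin{lemma}\label{l:forster}
For tame $\mu_1,\dots,\mu_r$ there is an invertible matrix $A$ such that the
images $\nu_i$ of $\widehat\mu_i$ under $z\mapsto Az/|Az|$ satisfy
$\sum_i\int zz^T\,d\nu_i=\frac rM I$.
\end{lemma}

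\begin{proof}
Let $\mu=\frac1r\sum\widehat\mu_i$ and $\Psi(A)=\int\ln|Az|\,d\mu$. By tameness,
$\int\ln|z\cdot e|\,d\mu$ is bounded below uniformly over unit vectors $e$. So
$\Psi(A)\ge\ln\|A\|-O(1)$, and $\Psi$ attains its minimum on $\{\det A=1\}$. At
a minimum, we differentiate along $e^{tH}A$, where $H$ is symmetric and
traceless. This gives $\sum_i\int z^THz\,d\nu_i=0$ for all such $H$, which is
the claim.
\end{proof}

Let $F$ be a $d\times M$ matrix with independent standard normal entries.

\begin{lemma}\label{l:gram}
Let $z_1,\dots,z_m\in\R^M$ have Gram matrix $\Gamma$ with
$\|\Gamma-I\|\le\delta<1$ in the operator norm, and let
$i_1,\dots,i_m\in\{1,\dots,r\}$. The probability that $Fz_l\in C_{i_l}$ for all
$l$ lies between $\theta^{-1}\rho_d^m$ and $\theta\rho_d^m$, where
$\theta=\bigl(\frac{1+\delta}{1-\delta}\bigr)^{dm/2}$.
\end{lemma}

\begin{proof}
The vector $(Fz_1,\dots,Fz_m)\in\R^{dm}$ is Gaussian, and the eigenvalues of its
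covariance lie in $[1-\delta,1+\delta]$. So its density is at most $\theta$
times that of $N(0,(1+\delta)I)$, and at least $\theta^{-1}$ times that of
$N(0,(1-\delta)I)$. Both of these laws give measure $\rho_d^m$ to the cone
$C_{i_1}\times\dots\times C_{i_m}$.
\end{proof}

\begin{proposition}\label{p:flats}
If $N$ and $\eps$ are as in Theorem~\ref{t:main}(3) and the measures $\mu_i$ are
tame, then~\eqref{e:goal} can be achieved with $c=(1-\eps)\rho_d$.
\end{proposition}

\begin{proof}
Take $A$ and $\nu_i$ from Lemma~\ref{l:forster}. Let $\mathcal B_i$ be the event
that $\nu_i(F^{-1}(C_i))<(1-\eps)\rho_d$. It is enough to show that, with
positive probability, none of the events $\mathcal B_i$ occurs. Indeed, $F$ is
almost surely surjective, and then $FA$ satisfies~\eqref{e:goal}. So suppose
that $\mathcal B_1\cup\dots\cup\mathcal B_r$ has probability $1$.

Choose an integer $k$ with $2\ln(2r)/\eps<k\le3\ln(2r)/\eps$, and put
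\[
\delta=\frac{\eps}{6r^2},\qquad
\theta=\Bigl(\frac{1+\delta}{1-\delta}\Bigr)^{drk/2}.
\]
Then $\theta^2\le e^{3\delta drk}\le e^{\eps k/2}$. The assumption on $N$ gives
$M\ge2r^2k^2/\delta^2$.

We sample $k$ points from each $\nu_i$, independently of each other and of $F$.
Let $\Gamma$ be the Gram matrix of these $rk$ unit vectors. With
$\Sigma_i=\int zz^T\,d\nu_i$, the Frobenius norm of $\Gamma-I$ satisfies
\[
\E\|\Gamma-I\|_{\mathrm F}^2\le k^2\sum_{i,j}\tr(\Sigma_i\Sigma_j)
=\frac{k^2r^2}{M}\le\frac{\delta^2}2 .
\]
So the event $\mathcal G$ that $\|\Gamma-I\|\le\delta$ has probability at least
$1/2$. Let $\mathcal G_i\supseteq\mathcal G$ be the analogous event for the
$(r-1)k$ points that were not sampled from $\nu_i$. Let $\mathcal A_i$ be the
event that $F$ maps all $k$ points sampled from $\nu_i$ into $C_i$. By
Lemma~\ref{l:gram},
\[
\Pr\Bigl[\mathcal G\cap\bigcap_j\mathcal A_j\Bigr]\ge\frac{\rho_d^{rk}}{2\theta},
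\qquad
\Pr\Bigl[\mathcal G_i\cap\bigcap_{j\ne i}\mathcal A_j\Bigr]\le\theta\rho_d^{(r-1)k}.
\]
Given $F$ and the points of the other measures, the probability of
$\mathcal A_i$ is $\nu_i(F^{-1}(C_i))^k$. On $\mathcal B_i$, this is less than
$(1-\eps)^k\rho_d^k$. Therefore
\[
\frac{\rho_d^{rk}}{2\theta}\le
\sum_{i=1}^r\Pr\Bigl[\mathcal B_i\cap\mathcal G_i\cap\bigcap_j\mathcal A_j\Bigr]
\le r\theta(1-\eps)^k\rho_d^{rk}.
\]
It follows that $1\le2r\theta^2(1-\eps)^k\le2re^{-\eps k/2}$, which contradicts
the choice of $k$.
\end{proof}

\section{Measure version}\label{s:measure}

It remains to remove the assumption of tameness. For points, a passage to the
limit was carried out in~\cite[Section~6]{KKPPT} by following the corner
regions. We take limits of the sets themselves, which also works for flats.

\begin{lemma}\label{l:limit}
For $i=1,\dots,d+1$, let $\mu_i^m$ be probability measures on $\R^N$ converging
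weakly to a probability measure $\mu_i$. Let $Z_i^m$ be closed sets with
$\liminf_m\mu_i^m(Z_i^m)\ge c>0$, and let $L^m$ be an $(N-d)$-flat meeting all
$(Z_1^m,\dots,Z_{d+1}^m)$-simplices. Then there are closed sets $Z_i$ with
$\mu_i(Z_i)\ge c$ and an $(N-d)$-flat $L$ meeting all
$(Z_1,\dots,Z_{d+1})$-simplices.
\end{lemma}

\begin{proof}
By tightness, some ball meets all the sets $Z_i^m$ for all large $m$, and so it
meets $L^m$ as well. After passing to a subsequence, the flats $L^m$ converge to
an $(N-d)$-flat $L$. By the Arzel\`a--Ascoli theorem, we may also assume that
$\dist(\cdot,Z_i^m)$ converges locally uniformly to a function $f_i$. Put
$Z_i=\{f_i=0\}$. Every point of $Z_i$ is a limit of points of $Z_i^m$, so $L$
meets all $(Z_1,\dots,Z_{d+1})$-simplices.

Given $\eta>0$, take a ball $B$ with $\mu_i^m(B)\ge1-\eta$ for all $m$. For
large $m$, the closed set $\{f_i\le\eta\}$ contains $Z_i^m\cap B$. By weak
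convergence,
\[
\mu_i\{f_i\le\eta\}\ge\limsup_m\mu_i^m\{f_i\le\eta\}\ge c-\eta .
\]
Letting $\eta\to0$ gives $\mu_i(Z_i)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:measure} and Theorem~\ref{t:main}(2),\,(3)]
Every Borel probability measure is a weak limit of tame measures, obtained by
truncation and convolution. So Propositions~\ref{p:plane} and~\ref{p:flats},
together with Lemma~\ref{l:limit}, give the first part of
Theorem~\ref{t:measure} for $N=d=2$ and for large $N$. For $d=2<N$, we project
the measures to a plane and take the preimages of the resulting sets and point.
The last part of Theorem~\ref{t:measure} was proved in Section~\ref{s:upper}.

For finite sets $X_i$, we take $\mu_i$ to be uniform on $X_i$ and put
$Y_i=X_i\cap Z_i$. This gives the lower bounds in Theorem~\ref{t:main}. The
matching upper bound in part (2) is part (1).
\end{proof}

\subsection*{Final remark}

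Theorem~\ref{t:main} suggests that the Gaussian measure is the worst case in all
dimensions.

\begin{question}
Is $\csup_d=\rho_d$ for every $d\ge3$?
\end{question}

Neither of our lower bound arguments reaches this case. The planar one uses a
finite family of sectors whose boundaries cancel. The one for flats needs the
sampled points to be nearly orthogonal, which fails when $N=d$.

\begin{thebibliography}{99}

\bibitem{AK} A.~Akopyan and R.~Karasev, Bounding minimal solid angles of
polytopes, arXiv:1505.05263.

\bibitem{AFW} S.~Artstein-Avidan, M.~Fradelizi and K.~Wyczesany, Uncentered
Blaschke--Santal\'o inequalities for the Gaussian measure, arXiv:2609.18472.

\bibitem{Ball} K.~Ball, Logarithmically concave functions and sections of convex
sets in $\R^n$, \emph{Studia Math.} 88 (1988), 69--84.

\bibitem{Barany} I.~B\'ar\'any, A generalization of Carath\'eodory's theorem,
\emph{Discrete Math.} 40 (1982), 141--152.

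\bibitem{BM} I.~B\'ar\'any and J.~Matou\v{s}ek, Simultaneous partitions of
measures by $k$-fans, \emph{Discrete Comput. Geom.} 25 (2001), 317--334.

\bibitem{BC} F.~Barthe and D.~Cordero-Erausquin, Invariances in variance
estimates, \emph{Proc. Lond. Math. Soc.} 106 (2013), 33--64.

\bibitem{BF} E.~Boros and Z.~F\"uredi, The number of triangles covering the
center of an $n$-set, \emph{Geom. Dedicata} 17 (1984), 69--77.

\bibitem{BB} R.~C.~Buck and E.~F.~Buck, Equipartition of convex sets,
\emph{Math. Mag.} 22 (1949), 195--198.

\bibitem{BMN} B.~Bukh, J.~Matou\v{s}ek and G.~Nivasch, Stabbing simplices by
points and flats, \emph{Discrete Comput. Geom.} 43 (2010), 321--338.

\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi and B.~Maurey, The (B)
conjecture for the Gaussian measure of dilates of symmetric convex sets and
related problems, \emph{J. Funct. Anal.} 214 (2004), 410--427.

\bibitem{Forster} J.~Forster, A linear lower bound on the unbounded error
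probabilistic communication complexity, \emph{J. Comput. System Sci.} 65 (2002),
612--625.

\bibitem{FPS} J.~Fox, J.~Pach and A.~Suk, A polynomial regularity lemma for
semialgebraic hypergraphs and its applications in geometry and property testing,
\emph{SIAM J. Comput.} 45 (2016), 2199--2223.

\bibitem{FS} J.~Fox and B.~Sudakov, Dependent random choice, \emph{Random
Structures Algorithms} 38 (2011), 68--99.

\bibitem{GHS} F.~Gao, D.~Hug and R.~Schneider, Intrinsic volumes and polar sets
in spherical space, \emph{Math. Notae} 41 (2003), 159--176.

\bibitem{Gromov} M.~Gromov, Singularities, expanders and topology of maps.
Part~2, \emph{Geom. Funct. Anal.} 20 (2010), 416--526.

\bibitem{KKPPT} R.~Karasev, J.~Kyn\v{c}l, P.~Pat\'ak, Z.~Pat\'akov\'a and
M.~Tancer, Bounds for Pach's selection theorem and for the minimum solid angle
in a simplex, \emph{Discrete Comput. Geom.} 54 (2015), 610--636.

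\bibitem{Kla} B.~Klartag, On nearly radial marginals of high-dimensional
probability measures, \emph{J. Eur. Math. Soc.} 12 (2010), 723--754.

\bibitem{MP} M.~Meyer and A.~Pajor, On the Blaschke--Santal\'o inequality,
\emph{Arch. Math.} 55 (1990), 82--93.

\bibitem{MR} M.~Meyer and S.~Reisner, Shadow systems and volumes of polar convex
bodies, \emph{Mathematika} 53 (2006), 129--148.

\bibitem{Pach} J.~Pach, A Tverberg-type result on multicolored simplices,
\emph{Comput. Geom.} 10 (1998), 71--76.

\bibitem{Prekopa} A.~Pr\'ekopa, On logarithmic concave measures and functions,
\emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{Rogers} C.~A.~Rogers, An asymptotic expansion for certain Schl\"afli
functions, \emph{J. London Math. Soc.} 36 (1961), 78--80.

\bibitem{VC} V.~N.~Vapnik and A.~Ya.~Chervonenkis, On the uniform convergence of
relative frequencies of events to their probabilities, \emph{Theory Probab.
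Appl.} 16 (1971), 264--280.

\end{thebibliography}

\end{document}
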